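\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\teq}{\triangleq}
\newcommand{\vep}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bfd}{\mathbf{d}}

\begin{document}
\title{A Short Proof of the Coding Theorem for Asynchronous
Slepian-Wolf Coding Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Slepian-Wolf (SW) coding system, blocks from two correlated memoryless
sources are compressed separately and recovered jointly. In the asynchronous
system, the two blocks are offset by an unknown delay, which may be
proportional to the blocklength, and the probability mass function (PMF) of the
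sources is known only to lie in a given set. Matsuta and Uyematsu determined
the achievable rate region of this system. We give a short, self-contained
proof of their theorem for arbitrary sets of PMFs and arbitrary bounds of
delays. It consists of Chebyshev's inequality, a rounding of the PMF, and random
binning of a union of typical sets. It uses no method of types, no error
exponents, and no continuity of entropy. The same argument gives a strong
converse, and a code that depends only on the alphabets, the blocklength, and
the rates.
\end{abstract}

\begin{IEEEkeywords}
Achievable rate region, asynchronous coding, random binning, Slepian-Wolf
coding, universal coding.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}
\IEEEPARstart{T}{he} Slepian-Wolf (SW) coding system \cite{SW} has two encoders,
each observing one of two correlated sources, and a decoder that must recover
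both observations. For discrete memoryless sources (DMSs), the error
probability can be made to vanish exactly when the rates satisfy
$R_1\ge H(X|Y)$, $R_2\ge H(Y|X)$, and $R_1+R_2\ge H(X,Y)$.

This result presumes that the encoders observe the same time interval. If one
interval is shifted by $d$, then $|d|$ symbols in each block lose their partners
in the other block. The system is called \emph{asynchronous} when such a shift
may occur and its size is unknown. We allow the probability mass function (PMF)
of the sources to be unknown as well.

Several studies treat a known PMF. Willems \cite{Willems} showed that a delay
costs nothing in rate if the decoder knows it and may wait for further
codewords. Schemes based on source splitting were given for that model in
\cite{RU,STCW}. Oki and Oohama showed that a bounded unknown delay costs nothing
even when a single pair of blocks is decoded (see the account in
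\cite[Sec.~I]{MU}).

Matsuta and Uyematsu \cite{MU} settled the single-block problem for an arbitrary
set of PMFs and for delays that may grow with the blocklength. Each SW bound
increases by $\Delta I(X;Y)$, where $\Delta$ is the largest normalized delay,
and must hold for every PMF in the set. Almost all of their proof is devoted to
the direct part. It dominates each PMF by a type, applies Gallager's bound to a
mixture of the resulting sources, and expresses the exponent through tilted
distributions. Uniform continuity estimates then show that the exponent is
positive, and a diagonal argument reaches the boundary of the region.

Merhav \cite{Merhav} later gave another route to the same inequalities. His
decoder minimizes, over all hypothesized delays, the largest of three scores
formed from empirical entropies, and he finds its exact error exponent by the
method of types. His theorem concerns the error probability averaged over random
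encoders, for a fixed PMF and a fixed normalized delay. To deduce the theorem of
\cite{MU}, one must also make the estimates uniform in these parameters and
extract one deterministic code that serves all of them.

In this paper, we prove the theorem of \cite{MU} in full without estimating any
exponent. From the sources that the code has to serve, we keep polynomially many
representatives, and we bin the union of their typical sets. Three observations
make this proof short.
\begin{enumerate}
\item The union bound over the representatives is needed only for collisions in
the bins. Being atypical does not depend on the encoders, so Chebyshev's
inequality is enough for that event.
\item The representatives are chosen among the given sources. They satisfy the
rate constraints already, so entropies of nearby PMFs are never compared.
\item The other sources enter only after the code is fixed, through a bound on
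the variational distance.
\end{enumerate}

The tools are classical, and our contribution is their arrangement. Random
binning is due to Cover \cite{Cover}. The typical sets and the counting converse
are those of Miyake and Kanaya \cite{MK} (see also \cite[Sec.~7.2]{Han}).
Replacing an infinite class by a finite one goes back to Blackwell, Breiman, and
Thomasian \cite{BBT}. Liu and Li \cite[Sec.~IV-A]{LL} use this idea for channels
in the same form as we do, covering the class in variational distance and
summing over the cover to fix a codebook. Union bounds over the possible delays
appear in both \cite{MU} and \cite{Merhav}. Universal codes for the synchronous
system were given by Csisz\'ar \cite{Csiszar}, and compound source coding with
side information was studied by Draper and Martinian \cite{DM}. No result of
these papers is assumed below.

Section \ref{sec:prelim} defines the system, and Section \ref{sec:region} states
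the theorem. The converse part is proved in Section \ref{sec:converse} and the
direct part in Section \ref{sec:direct}. Section \ref{sec:elim} shows that the
code can be chosen without prior knowledge of the PMFs or the delays, and Section
\ref{sec:conclusion} closes the paper.

\section{Preliminaries}
\label{sec:prelim}
This section fixes the notation and recalls the model of \cite{MU}. Logarithms
are to the base $2$. Let $\cX$ and $\cY$ be finite alphabets, and put
$a\teq|\cX||\cY|$. For $(X,Y)$ with PMF $P$ on $\cX\times\cY$, we write
\begin{align*}
H_1(P)\teq H(X|Y),\quad H_2(P)\teq H(Y|X),\quad H_3(P)\teq H(X,Y),\quad
I(P)\teq I(X;Y).
\end{align*}

Let $(X_k,Y_k)$, $k\in\mathbb{Z}$, be independent pairs with PMF $P$. For a
blocklength $n$ and an integer delay $d$ with $|d|\le n$, encoder 1 observes
$(X_1,\dots,X_n)$ and encoder 2 observes $(Y_{1+d},\dots,Y_{n+d})$. We call
$\theta=(P,d)$ a \emph{parameter}, and denote by $p_\theta$ the joint PMF of the
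two observed blocks. The same symbol is used for its marginal and conditional
PMFs. Elements of $\cX^n\times\cY^n$ are written $z=(x,y)$.

A \emph{code} of sizes $(M_1,M_2)$ consists of deterministic mappings
\begin{align*}
f_1:\cX^n\to\{1,\dots,M_1\},\quad f_2:\cY^n\to\{1,\dots,M_2\},\quad
\varphi:\{1,\dots,M_1\}\times\{1,\dots,M_2\}\to\cX^n\times\cY^n.
\end{align*}
Its error probability under $\theta$ is
\begin{align*}
\vep_n(\theta)\teq p_\theta\{(x,y):\varphi(f_1(x),f_2(y))\ne(x,y)\}.
\end{align*}
We set $M_3\teq M_1M_2$ and, for a rate pair, $R_3\teq R_1+R_2$. The dependence
of $p_\theta$, the code, and its sizes on $n$ is left implicit.

Let $\cS$ be any nonempty set of PMFs on $\cX\times\cY$. A \emph{bound of delays}
is any sequence $\bfd=\{(\underline d_n,\overline d_n)\}_{n\ge1}$ of pairs of
integers with $-n\le\underline d_n\le\overline d_n\le n$. We put
\begin{align*}
\cD_n\teq\{\underline d_n,\dots,\overline d_n\},\qquad
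\Delta_n\teq\frac{\max\{|\underline d_n|,|\overline d_n|\}}{n},\qquad
\Delta_{\bfd}\teq\limsup_{n\to\infty}\Delta_n.
\end{align*}

\begin{defn}[Achievability]
A pair $(R_1,R_2)$ is \emph{achievable} for $\cS$ and $\bfd$ if some sequence of
codes, one for each blocklength, satisfies
\begin{align}
\limsup_{n\to\infty}\frac1n\log M_j&\le R_j,\quad j=1,2,\label{eq:rates}\\
\lim_{n\to\infty}\sup_{\theta\in\cS\times\cD_n}\vep_n(\theta)&=0.\label{eq:error}
\end{align}
\end{defn}

\begin{defn}[Achievable rate region]
The set of all pairs achievable for $\cS$ and $\bfd$ is denoted by
$\cR_{\bfd}(\cS)$.
\end{defn}

\section{Achievable Rate Region}
\label{sec:region}
The following is the theorem that we prove.

\begin{thm}[{Matsuta and Uyematsu \cite[Theorem 1]{MU}}]
\label{thm:main}
For every $\cS$ and $\bfd$,
\begin{align*}
\cR_{\bfd}(\cS)=\{(R_1,R_2):R_i\ge R_i^*,\ \forall i\in\{1,2,3\}\},
\end{align*}
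where
\begin{align*}
R_i^*\teq\sup_{P\in\cS}\bigl(H_i(P)+\Delta_{\bfd}I(P)\bigr).
\end{align*}
\end{thm}

\begin{rem}
The set $\cS$ need not be closed or convex, its PMFs may have zeros, and
$\Delta_n$ need not converge. The boundary of the region is included.
\end{rem}

Both parts of the proof compare $\log M_i$ with
\begin{align*}
h_i(\theta)\teq nH_i(P)+|d|\,I(P),\qquad\theta=(P,d),
\end{align*}
up to a margin of $2t$, where $t\teq n^{2/3}$ throughout. If some $h_i(\theta)$
exceeds $\log M_i$ by this margin, every code fails for $\theta$ with high
probability (Theorem \ref{thm:converse}). On the other hand, a single code is
reliable for all $\theta$ whose three values $h_i(\theta)$ lie below $\log M_i$
by this margin (Theorem \ref{thm:direct}).

\section{Converse Part}
\label{sec:converse}
We begin with a lemma that serves both parts. For $z=(x,y)$ with
$p_\theta(z)>0$, define
\begin{align*}
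\ell_{\theta,1}(z)\teq-\log p_\theta(x|y),\quad
\ell_{\theta,2}(z)\teq-\log p_\theta(y|x),\quad
\ell_{\theta,3}(z)\teq-\log p_\theta(x,y).
\end{align*}
Sets defined through these functions are understood to lie in the support of
$p_\theta$.

\begin{lem}
\label{lem:cheb}
For every $n$, $\theta$, and $i\in\{1,2,3\}$,
\begin{align*}
p_\theta\{z:|\ell_{\theta,i}(z)-h_i(\theta)|>t\}\le\delta_n\teq4an^{-1/3}.
\end{align*}
\end{lem}
\begin{IEEEproof}
There are $n-|d|$ times $k$ at which both $X_k$ and $Y_k$ are observed, $|d|$
times at which only $X_k$ is observed, and $|d|$ times at which only $Y_k$ is
observed. Different times are independent. Hence $\ell_{\theta,i}$, evaluated at
the observed blocks, is a sum of at most $2n$ independent terms, one for each
time, as follows.
\begin{align*}
\begin{array}{c|ccc}
 & \text{both observed} & \text{only }X_k & \text{only }Y_k\\ \hline
i=1 & -\log P_{X|Y}(X_k|Y_k) & -\log P_X(X_k) & 0\\
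i=2 & -\log P_{Y|X}(Y_k|X_k) & 0 & -\log P_Y(Y_k)\\
i=3 & -\log P(X_k,Y_k) & -\log P_X(X_k) & -\log P_Y(Y_k)
\end{array}
\end{align*}
In row $i$, the means of the last two entries add up to $H_i(P)+I(P)$. The mean
of the sum is therefore $(n-|d|)H_i(P)+|d|(H_i(P)+I(P))=h_i(\theta)$.

Every nonzero entry has the form $-\log P_{U|V}(U|V)$, where $U$ takes at most
$a$ values and $V$ may be constant. Since $s(\log s)^2\le(2\log e)^2/e^2<2$ for
$0<s\le1$, its second moment is at most $2a$. The variance of the sum is thus at
most $4an$, and Chebyshev's inequality gives the bound $4an/t^2=\delta_n$.
\end{IEEEproof}

Counting the correctly decoded pairs now gives a converse at every blocklength.

\begin{thm}
\label{thm:converse}
If $h_i(\theta)\ge\log M_i+2t$ for some $i\in\{1,2,3\}$, then every code of
sizes $(M_1,M_2)$ has $\vep_n(\theta)\ge1-\delta_n-2^{-t}$.
\end{thm}
\begin{IEEEproof}
Let $C$ be the set of correctly decoded pairs. Distinct elements of $C$ have
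distinct pairs of codewords. So $C$ has at most $M_1$ elements with a given $y$,
at most $M_2$ with a given $x$, and at most $M_3$ in all. Let
$A\teq\{z:\ell_{\theta,i}(z)\ge\log M_i+t\}$. If $i=1$, then
\begin{align*}
p_\theta(C\cap A)=\sum_yp_\theta(y)\sum_{x:(x,y)\in C\cap A}p_\theta(x|y)
\le M_1\cdot\frac{2^{-t}}{M_1}=2^{-t}.
\end{align*}
The case $i=2$ is symmetric, and for $i=3$ we have
$p_\theta(C\cap A)\le|C|2^{-t}/M_3\le2^{-t}$. By Lemma \ref{lem:cheb},
$p_\theta(A^c)\le\delta_n$. Hence $p_\theta(C)\le\delta_n+2^{-t}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the converse part]
Take codes satisfying \eqref{eq:rates} and \eqref{eq:error}, and fix $P\in\cS$.
For each $n$, choose $d\in\cD_n$ with $|d|=n\Delta_n$. For all large $n$, we
have $\vep_n(P,d)<1-\delta_n-2^{-t}$, so Theorem \ref{thm:converse} gives
\begin{align*}
H_i(P)+\Delta_nI(P)<\frac1n\log M_i+2n^{-1/3},\quad\forall i\in\{1,2,3\}.
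\end{align*}
Taking the upper limit in $n$ and then the supremum over $P$ yields
$R_i^*\le R_i$.
\end{IEEEproof}

\begin{rem}
\label{rem:strong}
In place of \eqref{eq:error}, we used only that the upper limit of the
worst-case error probability is less than $1$. Thus the strong converse holds:
for codes satisfying \eqref{eq:rates} with $(R_1,R_2)$ outside the region, this
upper limit equals $1$.
\end{rem}

\section{Direct Part and a Universal Coding Scheme}
\label{sec:direct}
We first reduce any set of parameters to a subset of polynomial size. Let
$K_n\teq(2n+1)(n^2+1)^a$.

\begin{lem}
\label{lem:net}
Every set $\Theta$ of parameters has a subset $\Theta_0$ with
$|\Theta_0|\le K_n$ such that, for each $\theta\in\Theta$, some
$\theta'\in\Theta_0$ satisfies
\begin{align*}
|p_\theta(E)-p_{\theta'}(E)|\le\frac an,\quad
\forall E\subseteq\cX^n\times\cY^n.
\end{align*}
\end{lem}
\begin{IEEEproof}
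Classify the elements $(P,d)$ of $\Theta$ by $d$ and the $a$ integers
$\lfloor n^2P(u,v)\rfloor$, $(u,v)\in\cX\times\cY$. There are at most $K_n$
classes. Let $\Theta_0$ contain one element from each nonempty class. If $(P,d)$
and $(P',d)$ are in the same class, then $\|P-P'\|_1\le a/n^2$. In both cases,
the observed blocks are the same function of $2n$ independent source pairs. The
probabilities of $E$ therefore differ by at most
\begin{align*}
\tfrac12\|P^{\otimes2n}-P'^{\otimes2n}\|_1\le n\|P-P'\|_1\le\frac an,
\end{align*}
where the first inequality follows by replacing the $2n$ factors one at a time.
\end{IEEEproof}

The next theorem provides the universal code.

\begin{thm}
\label{thm:direct}
For all positive integers $n$, $M_1$, and $M_2$, there is a code of sizes
$(M_1,M_2)$ such that
\begin{align}
\vep_n(\theta)\le3\delta_n+3K_n^22^{-t}+\frac an\label{eq:direct}
\end{align}
for every parameter $\theta$ satisfying
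\begin{align}
h_i(\theta)\le\log M_i-2t,\quad\forall i\in\{1,2,3\}.\label{eq:good}
\end{align}
The right-hand side of \eqref{eq:direct} tends to $0$ as $n\to\infty$.
\end{thm}
\begin{IEEEproof}
Apply Lemma \ref{lem:net} to the set $\Theta$ of all parameters satisfying
\eqref{eq:good}, and define
\begin{align*}
T_\theta\teq\{z:\ell_{\theta,i}(z)\le\log M_i-t,\ \forall i\in\{1,2,3\}\},
\qquad T\teq\bigcup_{\theta\in\Theta_0}T_\theta.
\end{align*}
By \eqref{eq:good} and Lemma \ref{lem:cheb}, $p_\theta(T^c)\le3\delta_n$ for
every $\theta\in\Theta_0$. On $T_\theta$, the probabilities $p_\theta(x|y)$,
$p_\theta(y|x)$, and $p_\theta(x,y)$ are at least $2^t/M_1$, $2^t/M_2$, and
$2^t/M_3$, respectively. Since probabilities sum to one, the union $T$ has at
most $K_n2^{-t}M_1$ elements with a given $y$, at most $K_n2^{-t}M_2$ with a
given $x$, and at most $K_n2^{-t}M_3$ in all.

Choose all values of $f_1$ and $f_2$ independently and uniformly. Let $B$ be the
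set of those $z$ that have the same pair of codewords as some
$z'\in T\setminus\{z\}$. Two distinct pairs $z$ and $z'$ have the same codewords
with probability $1/M_1$ if they share $y$, with probability $1/M_2$ if they
share $x$, and with probability $1/M_3$ otherwise. By the three counts above,
$\Pr\{z\in B\}\le3K_n2^{-t}$ for every $z$, and so
\begin{align*}
\mathbb{E}\Bigl[\sum_{\theta\in\Theta_0}p_\theta(B)\Bigr]\le3K_n^22^{-t}.
\end{align*}
Fix $f_1$ and $f_2$ for which the sum is at most $3K_n^22^{-t}$.

Let $\varphi$ output the first element of $T$, in a fixed order, that has the
received codewords, and a fixed pair if there is none. Every $z\in T\setminus B$
is decoded correctly. Hence
\begin{align*}
\vep_n(\theta)\le p_\theta(T^c)+p_\theta(B)\le3\delta_n+3K_n^22^{-t},
\quad\forall\theta\in\Theta_0.
\end{align*}
Lemma \ref{lem:net}, applied to the set of incorrectly decoded pairs, extends
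this bound to all of $\Theta$ at a cost of $a/n$. The last claim holds because
$K_n$ is a polynomial in $n$ and $t=n^{2/3}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the direct part]
Let $R_i\ge R_i^*$ for all $i$; in particular, $R_1,R_2\ge0$. Put
$\eta_n\teq\max\{\Delta_n-\Delta_{\bfd},0\}\log|\cX|$, which tends to $0$. Since
$0\le I(P)\le\log|\cX|$,
\begin{align}
h_i(\theta)\le n(R_i^*+\eta_n),\quad
\forall\theta\in\cS\times\cD_n,\ \forall i\in\{1,2,3\}.\label{eq:hbound}
\end{align}
Take $M_j=\lceil2^{n(R_j+\eta_n)+2t}\rceil$ for $j=1,2$. These sizes satisfy
\eqref{eq:rates}. By \eqref{eq:hbound}, every $\theta\in\cS\times\cD_n$
satisfies \eqref{eq:good}, so the codes of Theorem \ref{thm:direct} satisfy
\eqref{eq:error}. This completes the proof of Theorem \ref{thm:main}.
\end{IEEEproof}

\section{Elimination of Knowledge of the PMFs and the Delays}
\label{sec:elim}
For bounded delays, it is shown in \cite[Sec.~VI]{MU} that the code need not
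depend on $\bfd$, and the random ensemble of \cite{Merhav} depends on neither
$\cS$ nor $\bfd$. Theorem \ref{thm:direct} gives a deterministic code with the
latter property.

\begin{thm}
For any $R_1,R_2>0$, there is one sequence of codes, of sizes
$M_j=\lceil2^{nR_j}\rceil$, that satisfies \eqref{eq:error} for all $\cS$ and
$\bfd$ such that $R_i>R_i^*$ for every $i\in\{1,2,3\}$.
\end{thm}
\begin{IEEEproof}
Use the codes of Theorem \ref{thm:direct}, which are chosen without reference to
$\cS$ or $\bfd$. For any $\cS$ and $\bfd$ as in the statement,
$n(R_i^*+\eta_n)\le nR_i-2t$ for all large $n$. By \eqref{eq:hbound}, condition
\eqref{eq:good} then holds on all of $\cS\times\cD_n$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}
We have derived the achievable rate region of the asynchronous SW coding system
from one variance bound, one rounding step, and random binning. The proof also
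gives a strong converse and a code that needs no knowledge of the PMFs or the
delays. Our bound on the error probability is $O(n^{-1/3})$, which suffices for
the rate region. It does not recover the error exponents of \cite{MU} and
\cite{Merhav}, which are separate results.

\end{document}
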